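\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hd}{\mathcal{H}^d}
\newcommand{\Pl}{\mathcal{P}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title{A characterization of curvature varifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<p<\infty$. We show that a Radon measure on $\R^N$ with at most $d$-dimensional growth is an integral varifold with second fundamental form in $L^p$ if and only if its distance from finite unions of $d$-planes, as a function of the center and the radius of a ball, satisfies a weak-type estimate. The criterion involves neither derivatives nor tangent planes. Geometric criteria for curvature in $L^p$ were known for embedded submanifolds and $p>d$. Ours holds for every $p>1$ and allows multiplicities, crossings and branch points.
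\end{abstract}

\maketitle

\section{Main result and discussion}

Let $1\leq d<N$. We identify a $d$-dimensional subspace of $\R^N$ with the orthogonal projection onto it, and write $G\subset\R^{N\times N}$ for the set of these projections. Following Hutchinson \cite{Hu1}, we call a Radon measure $\mu$ on $\R^N$ a \emph{curvature varifold} if $\mu=\theta\,\Hd|_E$, with $E$ countably $d$-rectifiable and $\theta$ taking positive integer values, and if there is an $A=(A_{ijk})\in L^1_{\rm loc}(\mu)$ such that
\begin{equation}\label{eq:def}
\int \Big( P_{ij}\,\partial_{x_j}\phi + A_{ijk}\,\partial_{P_{jk}}\phi + A_{jij}\,\phi \Big)\Big|_{P=T_x}\,d\mu(x)=0
\end{equation}
for all $i$ and all $\phi=\phi(x,P)\in C^1_c(\R^N\times\R^{N\times N})$. Here $T_x$ is the approximate tangent plane and repeated indices are summed. On a $C^2$ submanifold, \eqref{eq:def} is the divergence theorem, $A$ is the tangential derivative of $T_x$, and $\II(u,v)_k=A_{ijk}u_iv_j$ for $u,v\in T_x$ is the second fundamental form. Curvature varifolds with $A\in L^p(\mu)$ are thus the weak version of surfaces of class $W^{2,p}$. The problem treated here is to recognize them from $\mu$ alone, without derivatives or tangent planes.

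By a \emph{plane} we mean an affine $d$-plane $\Pi$, and we put $[\Pi]:=\Hd|_\Pi$. Let $\Pl$ be the set of finite sums $[\Pi_1]+\dots+[\Pi_q]$, where repetitions and $q=0$ are allowed. For a signed measure $\lambda$ and an open ball $B$, let
$$
\|\lambda\|_B:=\sup\Big\{\int\phi\,d\lambda:\ \Lip\phi\leq 1,\ \phi=0\text{ outside }B\Big\}.
$$
If $\mu\geq0$, then $\|\mu\|_{B_r(a)}=\int(r-|x-a|)_+\,d\mu$. Whenever this is positive, we set
$$
\alpha_\mu(a,r):=\inf_{\sigma\in\Pl}\ \frac{\|\mu-\sigma\|_{B_r(a)}}{\|\mu\|_{B_r(a)}}\ \in[0,1].
$$
On $\R^N\times(0,\infty)$ we use the measure $d\nu_{\mu,p}(a,r):=r^{-p-1}\,d\mu(a)\,dr$.

\begin{theorem}\label{main}
Let $1<p<\infty$ and let $\mu$ be a Radon measure on $\R^N$ such that, for some $\Lambda<\infty$,
\begin{equation}\label{eq:growth}
\mu(B_r(a))\leq\Lambda r^d\qquad\text{for all } a\in\R^N,\ r>0 .
\end{equation}
Then $\mu$ is a curvature varifold with $A\in L^p(\mu)$ if and only if $\alpha_\mu\in L^p_{\rm weak}(\nu_{\mu,p})$. In this case
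\begin{equation}\label{eq:main}
\int|A|^p\,d\mu\ \simeq\ \sup_{\kappa>0}\kappa^p\,\nu_{\mu,p}(\{\alpha_\mu>\kappa\})
\end{equation}
and
\begin{equation}\label{eq:lim}
\lim_{\kappa\to0}\kappa^p\,\nu_{\mu,p}(\{\alpha_\mu>\kappa\})=\frac1p\int\Phi^p\,d\mu ,
\end{equation}
where
$$
\Phi(x):=\frac{d+1}{2}\,\min_{z\in T_x^\perp}\ \fint_{T_x\cap B_1}|\II_x(y,y)-z|\,dy .
$$
\end{theorem}

Unless stated otherwise, the constants hidden in $\lesssim$, $\gtrsim$ and $\simeq$ depend only on $N$, $p$ and $\Lambda$. The expression defining $\Phi$ is a norm of $\II_x$, so $\Phi$ is comparable to $|A|$ with constants depending only on $N$. For curves, $\Phi=|\II|/4$.

\medskip

\emph{Remarks.} (a) Kolasi\'nski, Strzelecki and von der Mosel \cite{KSM} asked for geometric conditions that are necessary and sufficient for a set to be a surface of class $W^{2,p}$. They gave an answer for embedded submanifolds and $p>d$. Theorem \ref{main} gives an answer, in the class of varifolds, for all $p>1$. This includes the scale invariant exponent $p=d\geq2$, and in particular surfaces with $A\in L^2$. To our knowledge no such criterion was known for $p\leq d$, or for general curvature varifolds and any $p$. See Subsection \ref{sec:geom}.\\
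(b) Neither rectifiability, nor integrality of the multiplicity, nor a lower density bound, nor the absence of holes is assumed. These properties follow from the weak-type estimate. The one standing assumption \eqref{eq:growth} holds for all compactly supported curvature varifolds with $A\in L^p$ if $p>d$ or $p=d=2$, by the monotonicity formula. We do not know whether it can be dropped in general.\\
(c) The number $\alpha_\mu$ is a variant of Tolsa's $\alpha$-number \cite{To,ATT}, in which one compares $\mu$ with a multiple of a single plane. A single plane does not suffice here. Two crossing lines have $A=0$, but they are far from any one line on a set of balls of infinite $\nu_{\mu,p}$-measure.\\
(d) Weak-type descriptions of Sobolev \emph{functions} are due to Nguyen \cite{Ng} and to Brezis, Van Schaftingen and Yung \cite{BVY}. The version with mean oscillations on balls and the weight $r^{-p-1}$ is Frank's \cite{Fr1}; for metric measure spaces see \cite{HYYZ}. We use the form of the criterion in \cite{Fr1}, and the passage from a maximal function bound to the weak-type estimate given there. In these works the space is given and the approximating objects form a vector space. Here the space itself is the unknown, it need not satisfy a Poincar\'e inequality, and the problem is not preserved by convolution.\\
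(e) We make no claim for $p=1$. We also do not decide whether a finite $\liminf$ in \eqref{eq:lim} is sufficient, as Frank \cite{Fr2} recently showed for functions.

\medskip

The next two subsections describe earlier work and state two further results. Section \ref{sec:lower} contains the inequality $\gtrsim$ in \eqref{eq:main}. Section \ref{sec:upper} contains the sufficiency of the criterion and \eqref{eq:lim}.

\subsection{Geometric criteria for curvature}\label{sec:geom}

The result of \cite{KSM} concerns compact, lower Ahlfors regular sets whose holes are controlled by their flatness. For $p>d$, such a set is an embedded $W^{2,p}$ submanifold if and only if its global Menger curvature, or its global tangent-point curvature, is in $L^p$. Fractional analogues are in \cite{BK}. The proof in \cite{KSM} first represents the set by $C^{1,1-d/p}$ graphs, a step that is unavailable for $p\leq d$. We do not study the two curvatures of \cite{KSM}, which are designed to exclude self-intersections.

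For measures there are criteria for higher order rectifiability in terms of discrete curvatures \cite{Ko,GG}. Their conclusions hold only up to null sets, so they do not detect the boundaries, corners and junctions that \eqref{eq:def} excludes. Menne \cite{Me3} characterized curvature varifolds among integral varifolds by the first variation and the weak differentiability of $x\mapsto T_x$.

The necessity in Theorem \ref{main} rests on the following rigidity estimate. It requires no smallness and no bound on the mass.

\begin{theorem}\label{rigid}
There is a constant $C_N$ such that for every curvature varifold $\mu$ and every ball $B_r(a)$,
$$
\inf_{\sigma\in\Pl}\|\mu-\sigma\|_{B_r(a)}\leq C_N\,r^2\int_{B_{12r}(a)}|A|\,d\mu .
$$
\end{theorem}

The linear rate is optimal by Lemma \ref{pointwise} below. The closest results that we know are Simon's graphical decomposition of smooth two-dimensional surfaces with small curvature and bounded area \cite[Lemma 2.1]{Si2}, the multivalued regularity theorem for $p>d$ \cite{Hu2,Ai}, and Menne's Poincar\'e inequalities on varifolds \cite{Me1,Me3}. Our proof treats slices as a Sobolev function with values in zero-dimensional chains. This device comes from the theory of currents \cite{JS,AK}. Curvature varifolds are compared with multivalued Sobolev functions in \cite{AGP}.

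\subsection{Limits of discrete surfaces}\label{sec:discrete}

Buet \cite{Bu} found quantitative conditions under which a limit of discrete varifolds is rectifiable. Buet, Leonardi and Masnou \cite{BLM} defined approximate second fundamental forms of such varifolds. In both works a plane is attached to each point. The following consequence of Theorem \ref{main} applies to weighted point clouds without this additional information.

\begin{corollary}\label{cor}
Let $1<p<\infty$ and $r_n\to0$, and let $\mu_n$ be Radon measures that converge vaguely to $\mu$ and satisfy \eqref{eq:growth} for $r\geq r_n$ with a fixed $\Lambda$. Suppose that
$$
\kappa^p\,\nu_{\mu_n,p}(\{\alpha_{\mu_n}>\kappa,\ r>r_n\})\leq W^p\qquad\text{for all } n \text{ and all } \kappa>0 .
$$
Then $\mu$ is a curvature varifold and $\int|A|^p\,d\mu\leq C_{N,p}W^p$.
\end{corollary}

\begin{proof}
Vague convergence implies convergence in $\|\cdot\|_{B_1}$ by the Arzel\`a--Ascoli theorem, and the distance to $\Pl$ is $1$-Lipschitz for this seminorm. After rescaling $B_r(a)$ to $B_1$, we see that $\alpha_\mu(a,r)$ is jointly continuous in $(\mu,a,r)$ wherever it is defined. Hence $\{\alpha_\mu>\kappa\}$ is open. Any open set $O$ compactly contained in it lies in $\{\alpha_{\mu_n}>\kappa,\ r>r_n\}$ for large $n$. Thus
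$$
\nu_{\mu,p}(O)\leq\liminf_{n\to\infty}\nu_{\mu_n,p}(O)\leq W^p\kappa^{-p}.
$$
Since $\mu$ satisfies \eqref{eq:growth}, the claim follows from Theorem \ref{main} and \eqref{eq:lim}.
\end{proof}

\section{The lower bound on $\|A\|_{L^p}$}\label{sec:lower}

We write a plane as $\Pi=(P,b)$, where $P\in G$ is its direction and $b$ is its point nearest to the origin. Planes thus form a subset of $\R^{N\times N}\times\R^N$, and $|\Pi-\Pi'|$ denotes the Euclidean distance there. For a function $\phi(x,P)$ let
$$
R\phi(\Pi):=\int_\Pi\phi(x,P)\,d\Hd(x).
$$
Given two planes, there is an orthogonal matrix $O$ that maps $P$ to $P'$ and satisfies $|O-1|\lesssim|P-P'|$. Parametrizing the planes by $b+v$ and $b'+Ov$ with $v\in P$, we find
\begin{equation}\label{eq:radon}
|R\phi(\Pi)-R\phi(\Pi')|\lesssim\Lip(\phi)\,|\Pi-\Pi'|\qquad\text{if }\phi=0\text{ for }|x|\geq3 .
\end{equation}
Only matrices on the segment from $P$ to $P'$ enter the Lipschitz constant here.

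For a finite signed measure $m$ on a bounded set of planes, let
$$
\F(m):=\sup\{m(f):\ |f|\leq1,\ \Lip f\leq1\}
$$
be its flat norm. It suffices to let $f$ run through a suitable countable set of smooth functions. We shall use the slicing inequality \cite[4.2.1]{Fe}: if $\rho$ is $1$-Lipschitz and $s<t$, then
\begin{equation}\label{eq:slice}
\int_s^t\F\big(m|_{\{\rho\leq u\}}\big)\,du\leq(t-s+1)\,\F(m).
\end{equation}

Theorem \ref{rigid} follows by scaling from the next proposition. The signed case will be needed for \eqref{eq:lim}.

\begin{proposition}\label{signed}
Let $\lambda=\theta\,\Hd|_E$ be a finite signed measure on $B_{12}$, with $E$ countably $d$-rectifiable and $\theta$ integer valued. Suppose that $\lambda$ satisfies \eqref{eq:def} for test functions supported in $B_{12}\times\R^{N\times N}$, and let $\epsilon:=\int_{B_{12}}|A|\,d|\lambda|<\infty$. Then there is a finite linear combination $\sigma$ of measures $[\Pi]$, with integer coefficients, such that
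$$
\|\lambda-\sigma\|_{B_1}\leq C_N\,\epsilon .
$$
If $\lambda\geq0$, one can take $\sigma\in\Pl$. There is a $c_N>0$ such that one can take $\sigma=0$ if $|\lambda|(B_{12})\leq c_N$.
\end{proposition}

\begin{proof}
All constants in this proof depend only on $N$. Let $\tau(x):=(T_x,x-T_xx)$ be the affine tangent plane at $x$. It is enough to define test functions on $\R^N\times G$, since they can be extended by the nearest point projection onto $G$ and a cutoff in $P$.

\medskip

\emph{Step 1.} Fix $S\in G$. Let $\chi$ be a smooth function of $(P,b)$, compactly supported in $\{|P-S|<\frac12,\ |b|<2\}$ and equal to $1$ on $\{|P-S|\leq\frac14,\ |b|\leq1\}$. Planes in $\spt\chi$ are graphs over $S$. For such planes the Jacobian $J(P)$ of $S:P\to S$ is smooth and satisfies $1\lesssim J\leq1$. Let $D:=S\cap B_3$. If $x$ lies on a plane in $\spt\chi$ and $Sx\in D$, then $|x|<12$. For $y\in D$ put
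$$
m_y:=\sum\theta(x)\,\delta_{\tau(x)},\qquad w(y):=\sum|\theta(x)|\,|A(x)| ,
$$
where both sums run over the $x\in E$ with $Sx=y$ and $\tau(x)\in\spt\chi$. By the area formula, the sums are finite for a.e.\ $y$, we have $\int_Dw\,dy\leq\epsilon$, and the set $\{y:m_y\neq0\}$ has measure at most $|\lambda|(B_{12})$.

Let $f$ be smooth with $|f|\leq1$ and $|\nabla f|\leq1$, let $\eta\in C^1_c(D)$, and let $e\in S$ be a unit vector. Denote by $v(P)$ the vector in $P$ with $Sv(P)=e$. We apply the $i$-th identity in \eqref{eq:def} to
$$
\phi_i(x,P):=v_i(P)\,J(P)\,\eta(Sx)\,(\chi f)(P,x-Px)
$$
and sum over $i$. The map $x\mapsto x-Px$ is constant in the direction $v(P)$, and so
$$
P_{ij}\,\partial_{x_j}\phi_i=J(P)\,(\partial_e\eta)(Sx)\,(\chi f)(P,x-Px).
$$
Moreover, $|\phi_i|+|\nabla_P\phi_i|\lesssim|\eta(Sx)|$, and the left side vanishes unless $(P,x-Px)\in\spt\chi$. The area formula now gives
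$$
\Big|\int_D\partial_e\eta(y)\ m_y(\chi f)\,dy\Big|\lesssim\int_D|\eta|\,w\,dy .
$$
Thus $u_f(y):=m_y(\chi f)$ belongs to $W^{1,1}(D)$ and $|\nabla u_f|\lesssim w$. The point is that $w$ does not depend on $f$. By the potential estimate \cite[Lemma 7.16]{GT}, for a.e.\ $y$,
$$
\Big|u_f(y)-\fint_Du_f\Big|\lesssim U(y):=\int_D|y-y'|^{1-d}\,w(y')\,dy' ,
$$
and $\int_DU\,dy\lesssim\epsilon$. Taking the supremum over countably many $f$, we obtain
$$
\F(\chi(m_y-m_{y'}))\lesssim U(y)+U(y')
$$
for $y,y'$ in a set of full measure. On at least three quarters of $D$ we have $U\lesssim\epsilon$. We choose $y'$ in the intersection of these two sets and put $m:=m_{y'}$. Then
\begin{equation}\label{eq:poinc}
\int_D\F(\chi(m_y-m))\,dy\lesssim\epsilon .
\end{equation}
The measure $m$ is a finite sum of Dirac masses with integer weights. It is nonnegative if $\lambda$ is, and we can arrange $m=0$ if $|\lambda|(B_{12})$ is small enough.

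\medskip

\emph{Step 2.} Let $\phi(x,P)$ be a function on $B_{12}\times G$ with $|\phi|+\Lip\phi\lesssim1$ that vanishes for $|Px|\geq1$. We claim that
\begin{equation}\label{eq:transfer}
\Big|\int\phi(x,T_x)\,\chi(\tau(x))\,d\lambda-m(\chi\,R\phi)\Big|\lesssim\epsilon .
\end{equation}
For $\Pi\in\spt\chi$ let $x(\Pi,y)$ be the point of $\Pi$ above $y$, and put
$$
f_y(\Pi):=\phi(x(\Pi,y),P)/J(P).
$$
These functions are bounded and Lipschitz in $\Pi$, uniformly in $y\in D$. Points of $\Pi$ with $|Px|<1$ lie in $B_3$ and hence project into $D$. Therefore $\int_Df_y\,dy=R\phi$, and the integral in \eqref{eq:transfer} equals $\int_Dm_y(\chi f_y)\,dy$. So \eqref{eq:transfer} follows from \eqref{eq:poinc}.

\medskip

\emph{Step 3.} Let $S_1,\dots,S_L$ be a $\frac18$-net in $G$, and let $\chi_k$ and $m_k$ be the objects obtained in Step 1 for $S=S_k$. We compare all $m_k$ with one measure. Let $\zeta\in C_c^\infty(B_1)$ be radial with integral $1$ over every $P\in G$, and define
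$$
\widehat m(f):=\int_{\{|x-T_xx|<2\}}\zeta(T_xx)\,f(\tau(x))\,d\lambda .
$$
For $\phi=\zeta(Px)f(P,x-Px)$ we have $R\phi=f$. Thus \eqref{eq:transfer} gives
\begin{equation}\label{eq:common}
\F(\ell_k)\lesssim\epsilon,\qquad\text{where }\ \ell_k:=\chi_k(\widehat m-m_k).
\end{equation}

Now let $\varphi(x)$ be $1$-Lipschitz and vanish outside $B_1$. By \eqref{eq:radon}, $R\varphi$ is bounded and Lipschitz, and it vanishes for $|b|\geq1$. Let $(\omega_k)$ be a smooth partition of unity on $G$ subordinate to the sets $\{|P-S_k|<\frac14\}$. We apply \eqref{eq:transfer} to $\varphi(x)\omega_k(P)$, replace $m_k$ by $\widehat m$ using \eqref{eq:common}, and sum over $k$. Since $\chi_k=1$ on all planes that contribute, this yields
\begin{equation}\label{eq:hat}
\Big|\int\varphi\,d\lambda-\widehat m(R\varphi)\Big|\lesssim\epsilon .
\end{equation}

It remains to replace $\widehat m$ by a measure with integer weights. Let $\rho_k(P):=\min_{l\leq k}|P-S_l|$. For $u\in[\frac18,\frac14]$ the sets
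$$
\Omega_1:=\{\rho_1\leq u\},\qquad\Omega_k:=\{\rho_k\leq u\}\setminus\{\rho_{k-1}\leq u\}\quad(k\geq2)
$$
partition the set of planes, and $\chi_k=1$ on $\Omega_k\cap\{|b|\leq1\}$. By \eqref{eq:slice} and \eqref{eq:common} we can fix $u$ such that $\sum_k\F(\ell_k|_{\Omega_k})\lesssim\epsilon$. Put
$$
\sigma:=\sum_k\int_{\Omega_k\cap\{|b|<1\}}[\Pi]\,dm_k(\Pi).
$$
Then
$$
\Big|\widehat m(R\varphi)-\int\varphi\,d\sigma\Big|=\Big|\sum_k\ell_k|_{\Omega_k}(R\varphi)\Big|\lesssim\epsilon .
$$
Together with \eqref{eq:hat} this proves the estimate. The last two assertions follow from the corresponding properties of the $m_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}. First part]
Let $\mu$ be a curvature varifold that satisfies \eqref{eq:growth} and has $A\in L^p(\mu)$. Let
$$
M(a):=\sup_{s>0}\frac1{\mu(B_s(a))}\int_{B_s(a)}|A|\,d\mu .
$$
The centered maximal operator of any Radon measure on $\R^N$ is bounded on $L^p$ \cite[Theorem 2.19]{Ma}, so $\|M\|_{L^p(\mu)}\lesssim\|A\|_{L^p(\mu)}$. We claim that
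\begin{equation}\label{eq:max}
\alpha_\mu(a,r)\leq C\,r\,M(a)\qquad\text{for }\mu\text{-a.e. }a\text{ and all }r>0 .
\end{equation}
Since $\alpha_\mu\leq1$, we may assume $rM(a)\leq1$. By \eqref{eq:def}, $\mu$ has generalized mean curvature $H_i=A_{jij}$. The monotonicity formula \cite[\S17]{Si1} therefore shows that $e^{\sqrt NM(a)s}s^{-d}\mu(B_s(a))$ is nondecreasing in $s$. For $\mu$-a.e.\ $a$ the density is at least $1$. Hence $\mu(B_{r/2}(a))\gtrsim r^d$ and $\|\mu\|_{B_r(a)}\gtrsim r^{d+1}$. On the other hand, Theorem \ref{rigid} and \eqref{eq:growth} give $\inf_\sigma\|\mu-\sigma\|_{B_r(a)}\lesssim r^{d+2}M(a)$. This proves \eqref{eq:max}.

As in \cite{Fr1}, it follows that
$$
\nu_{\mu,p}(\{\alpha_\mu>\kappa\})\leq\int\!\!\int_{\kappa/(CM(a))}^\infty\frac{dr}{r^{p+1}}\,d\mu(a)=\frac{C^p}{p\,\kappa^p}\int M^p\,d\mu .
$$
This is the inequality $\gtrsim$ in \eqref{eq:main}.
\end{proof}

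\section{The upper bound on $\|A\|_{L^p}$}\label{sec:upper}

We need three lemmas. The first says that two sums of planes that are close as measures are close plane by plane. Planes are always counted with multiplicity.

\begin{lemma}\label{match}
For every integer $Q\geq1$ there are $\epsilon_Q,C_Q>0$ with the following property. Let $\sigma,\sigma'\in\Pl$ each contain at most $Q$ planes that meet $B_3$, and suppose that $\epsilon:=\|\sigma-\sigma'\|_{B_3}\leq\epsilon_Q$. Then
$$
\sigma=\sum_{k=1}^q[\Pi_k]+\sigma_0,\qquad\sigma'=\sum_{k=1}^q[\Pi_k']+\sigma_0',\qquad|\Pi_k-\Pi_k'|\leq C_Q\,\epsilon ,
$$
where $q\leq Q$, and $\sigma_0,\sigma_0'\in\Pl$ contain no plane that meets $B_1$.
\end{lemma}

\begin{proof}
Suppose that a plane $\Pi=(P,b)$ of $\sigma$ meets $B_1$, and let $\Delta:=\{b+v:\ v\in P,\ |v|<1\}\subset B_2$. For any plane $\Pi'$, the distance of $b+v$ from $\Pi'$ is the length of the affine function
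$$
v\mapsto(1-P')(b+v)-b'.
$$
Let $s$ be the supremum of this distance on $\Delta$. Then $|P-P'|=\sqrt2\,|(1-P')P|\lesssim s$ and $|b-b'|\leq s+|(P'-P)b|\lesssim s$. Since the function is affine, the subset of $\Delta$ where its length is less than $ts$ has measure $\lesssim t$.

We apply this, with $t$ a small multiple of $1/Q$, to the planes $\Pi'_j$ of $\sigma'$ that meet $B_3$. The other planes of $\sigma'$ have distance at least $1$ from $\Delta$. Therefore the $1$-Lipschitz function
$$
\varphi(x):=\min\{\dist(x,\spt\sigma'),\,(3-|x|)_+\}
$$
is at least $c_Q\min\{1,\min_j|\Pi-\Pi_j'|\}$ on half of $\Delta$. (The distance to the empty set and an empty minimum are $+\infty$.) Since $\epsilon\geq\int\varphi\,d(\sigma-\sigma')\geq\int_\Delta\varphi\,d\Hd$, for small $\epsilon$ there is a $j$ with $|\Pi-\Pi_j'|\leq C_Q'\epsilon$.

We remove $\Pi$ from $\sigma$ and $\Pi_j'$ from $\sigma'$. By \eqref{eq:radon}, the distance between the remaining measures is at most $C_Q''\epsilon$. We repeat this, exchanging the roles of $\sigma$ and $\sigma'$ when necessary, until no plane meets $B_1$. The process stops after at most $Q$ steps.
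\end{proof}

For the second lemma we use the following theorem of Menne \cite[Theorem 1 and the comments after it]{Me2}. A curvature varifold $\mu$ is concentrated on countably many $d$-dimensional $C^2$ submanifolds. On each of them, $T_x$ and $A$ agree $\mu$-a.e.\ with the corresponding classical objects.

\begin{lemma}\label{pointwise}
If $\mu$ is a curvature varifold, then $\lim_{r\to0}r^{-1}\alpha_\mu(a,r)=\Phi(a)$ for $\mu$-a.e.\ $a$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $\Sigma$ be one of the submanifolds and let $k\geq1$ be an integer. Near any point of $\Sigma$, the signed measure $\lambda:=\mu-k\,\Hd|_\Sigma$ satisfies \eqref{eq:def}, if $A$ is extended to $\Sigma$ by its classical value. The measure $|\lambda|$ vanishes on $\Sigma\cap E\cap\{\theta=k\}$. By the density theorem \cite[2.10.19(4)]{Fe}, at $\Hd$-a.e.\ point $a$ of this set,
$$
\int_{B_{12r}(a)}(1+|A|)\,d|\lambda|=o(r^d).
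$$
It suffices to treat such points. We rescale $B_r(a)$ to $B_1$, dividing measures by $r^d$, and denote the rescaled objects by $\mu_r$ and $\Sigma_r$. The last assertion of Proposition \ref{signed} gives
\begin{equation}\label{eq:osc}
\|\mu_r-k\,\Hd|_{\Sigma_r}\|_{B_1}=o(r).
\end{equation}

\medskip

\emph{Step 2.} Let $T:=T_a$, $\Delta:=T\cap B_1$ and $q(y):=\frac12\II_a(y,y)$. In $B_2$, the manifold $\Sigma_r$ is the graph over $T$ of a function $rq+o(r)$ with gradient $O(r)$. Its area element is $1+O(r^2)$. Hence, for $z\in T^\perp$,
$$
\|k\,\Hd|_{\Sigma_r}-k[T+rz]\|_{B_1}\leq kr\int_\Delta|q-z|\,dy+o(r).
$$

Conversely, let $\sigma_r\in\Pl$ satisfy $\|k\,\Hd|_{\Sigma_r}-\sigma_r\|_{B_1}=O(r)$. Then $\|\sigma_r-k[T]\|_{B_1}=O(r)$, so boundedly many planes of $\sigma_r$ meet $B_{3/4}$. By Lemma \ref{match} at scale $\frac14$, the measure $\sigma_r$ contains $k$ planes that are graphs of functions $r\ell_1,\dots,r\ell_k$, where the $\ell_j:T\to T^\perp$ are affine with bounded coefficients. Testing with $-\min\{\dist(x,\Sigma_r),(1-|x|)_+\}$ gives
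$$
\|k\,\Hd|_{\Sigma_r}-\sigma_r\|_{B_1}\geq r\sum_{j=1}^k\int_\Delta|q-\ell_j|\,dy-o(r).
$$
Since $q$ is even, $\int_\Delta|q-\ell_j|\,dy\geq\int_\Delta|q-\ell_j(0)|\,dy$. In view of \eqref{eq:osc}, we have shown that
$$
\inf_{\sigma\in\Pl}\|\mu_r-\sigma\|_{B_1}=kr\min_{z\in T^\perp}\int_\Delta|q-z|\,dy+o(r).
$$
The lemma follows, because $\|\mu_r\|_{B_1}\to k\,\Hd(\Delta)/(d+1)$.
\end{proof}

The third lemma derives a lower density bound from the weak-type estimate.

\begin{lemma}\label{thin}
There are $c_0,\kappa_0>0$, depending only on $N$, such that for every Radon measure $\mu$ and every $r>0$ the set
$$
Z_r:=\{a\in\spt\mu:\ \mu(B_s(a))<c_0s^d\text{ for some }s\leq r\}
$$
satisfies $\mu(Z_r)\leq2r^p\,\nu_{\mu,p}(\{\alpha_\mu>\kappa_0\})$.
\end{lemma}

\begin{proof}
For $\mu$-a.e.\ $a$ we have $\liminf_{s\to0}s^{-N}\mu(B_s(a))>0$. Let $a\in Z_r$ be such a point; all balls below are centered at $a$. We start with a radius $s$ as in the definition of $Z_r$ and replace $s$ by $s/8$ as long as $\mu(B_{s/8})<8^{-N-1}\mu(B_s)$. This process terminates, and it produces an $s\leq r$ with
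$$
\mu(B_s)<c_0s^d\qquad\text{and}\qquad\mu(B_{s/8})\geq8^{-N-1}\mu(B_s).
$$

Let $s/2\leq t\leq s$ and $\sigma\in\Pl$, and note that $\|\mu\|_{B_t}\leq s\mu(B_s)$. If a plane of $\sigma$ meets $B_{s/4}$, then $\|\sigma\|_{B_t}\geq c_1s^{d+1}$ with $c_1=c_1(N)>0$. Choosing $c_0:=c_1/2$, we get $\|\mu-\sigma\|_{B_t}\geq\|\mu\|_{B_t}$. Otherwise we test with $(s/4-|x-a|)_+$ and obtain
$$
\|\mu-\sigma\|_{B_t}\geq\tfrac s8\,\mu(B_{s/8})\geq8^{-N-2}\,\|\mu\|_{B_t}.
$$
Thus $\alpha_\mu(a,t)>\kappa_0:=8^{-N-3}$ for all $t\in[s/2,s]$. Since $\int_{s/2}^st^{-p-1}\,dt\geq r^{-p}/2$, integration over $a\in Z_r$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}. Second part]
Let $\mu$ satisfy \eqref{eq:growth} and suppose that
$$
W^p:=\sup_{\kappa>0}\kappa^p\,\nu_{\mu,p}(\{\alpha_\mu>\kappa\})<\infty .
$$
We select good scales, glue approximating planes at these scales, and derive \eqref{eq:def} in the limit.

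\medskip

\emph{Step 1.} We integrate over the threshold, a device that also appears in \cite{Ng}. For $0<\delta<1$, since $\alpha_\mu\leq1$,
$$
\int(\alpha_\mu^p-\delta^{3p})_+\,d\nu_{\mu,p}=p\int_{\delta^3}^1\kappa^{p-1}\nu_{\mu,p}(\{\alpha_\mu>\kappa\})\,d\kappa\leq3pW^p\ln(1/\delta).
$$
The interval $(\delta^2,\delta)$ has measure $\ln(1/\delta)$ with respect to $dr/r$. So it contains an $r$ for which the function $g:=r^{-1}(\alpha_\mu(\cdot,r)^p-\delta^{3p})_+^{1/p}$ satisfies
\begin{equation}\label{eq:good}
\int g^p\,d\mu\leq3pW^p\qquad\text{and}\qquad\alpha_\mu(\cdot,r)\leq r\,(g+\delta).
\end{equation}
We put $h:=r/23$. All limits below are taken as $\delta\to0$.

\medskip

\emph{Step 2.} Let $\psi_y$, $y\in(h/N)\Z^N$, be a smooth nonnegative partition of unity with $\spt\psi_y\subset B_h(y)$ and $|\nabla^k\psi_y|\lesssim h^{-k}$ for $k=1,2$. For each lattice point $y$ we choose a $\sigma_y\in\Pl$ and put
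$$
\epsilon_y:=h^{-d-1}\|\mu-\sigma_y\|_{B_{11h}(y)} .
$$
Call $y$ \emph{heavy} if $\mu(B_{12h}(y))\geq c_0h^d$, and \emph{light} otherwise.

If $y$ is light, we take $\sigma_y:=0$. Then $h^d\epsilon_y\leq11\,\mu(B_{11h}(y))$ and $B_{11h}(y)\cap\spt\mu\subset Z_h$. By Lemma \ref{thin} and bounded overlap,
$$
\sum_{y\text{ light}}h^d\epsilon_y\lesssim W^ph^p .
$$

If $y$ is heavy, then $B_{11h}(y)\subset B_r(a)$ for every $a\in B_{12h}(y)$. By \eqref{eq:growth} and \eqref{eq:good}, averaged over these $a$, we can choose $\sigma_y$ with
$$
\epsilon_y^p\lesssim h^p\Big(h^{-d}\int_{B_{12h}(y)}g^p\,d\mu+\delta^p\Big).
$$
We replace $\sigma_y$ by $0$ if this decreases $\epsilon_y$.

For all $y$ we now have $\epsilon_y\lesssim1$, and therefore $\|\sigma_y\|_{B_{11h}(y)}\lesssim h^{d+1}$. So at most $Q=Q(N,\Lambda)$ planes of $\sigma_y$ meet $B_{10h}(y)$.

Write $z\sim y$ if $|y-z|<4h$, and put $\eta_y:=\max_{z\sim y}\epsilon_z$. From now on, sums run over the lattice points in a fixed large ball, on which the terms $O(\cdot)$ and $o(\cdot)$ may depend. This ball contains $O(h^{-d})$ heavy points. The preceding bounds, and H\"older's inequality for the heavy points, give
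\begin{equation}\label{eq:sums}
\sum_yh^{d-p}\eta_y^p\lesssim W^p+o(1),\qquad\sum_yh^{d-1}\eta_y=O(1).
\end{equation}

We define measures $V_y$ and $V^h$ on $\R^N\times G$ by
$$
V_y(\phi):=\sum_{\Pi\text{ in }\sigma_y}R\phi(\Pi),\qquad V^h(\phi):=\sum_yV_y(\psi_y\phi),
$$
where the last sum is over the whole lattice. If $\varphi=\varphi(x)$ is Lipschitz with compact support, then $\Lip(\psi_y\varphi)=O(1/h)$, and so
$$
\Big|V^h(\varphi)-\int\varphi\,d\mu\Big|=O\Big(\sum_yh^d\epsilon_y\Big)=O(h).
$$
Along a subsequence, $V^h$ therefore converges vaguely to a Radon measure $V$ on $\R^N\times G$ whose projection to $\R^N$ is $\mu$.

\medskip

\emph{Step 3.} Let $\phi\in C^1_c(\R^N\times\R^{N\times N})$, $\Psi:=|\phi|+|\nabla_P\phi|$ and $p':=p/(p-1)$. We shall prove that
\begin{equation}\label{eq:dual}
|V(P\nabla_x\phi)|\lesssim W\,V(\Psi^{p'})^{1/p'} .
\end{equation}
The terms $O(\cdot)$ and $o(\cdot)$ may now depend on $\phi$, but they are uniform in $y$.

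The integral over a plane of a tangential derivative vanishes, so $V_y(P\nabla_x(\psi_y\phi))=0$. Using $\sum_z\psi_z=1$ and $\sum_y\nabla\psi_y=0$, we obtain
\begin{equation}\label{eq:glue}
V^h(P\nabla_x\phi)=\sum_y\sum_{z\sim y}(V_z-V_y)(F_{y,z}),\qquad F_{y,z}:=\phi\,\psi_z\,P\nabla\psi_y .
\end{equation}

Let $\beta:=(p-1)/(2p)$, and call $y$ \emph{regular} if $\eta_y\leq h^\beta$. By \eqref{eq:sums} there are $O(h^{p-d-\beta p})$ points that are not regular. Each contributes $O(h^{d-1})$ to \eqref{eq:glue}. Their total contribution is $O(h^{(p-1)/2})$, which tends to zero.

Let $y$ be regular and $z\sim y$. Then $\|\sigma_y-\sigma_z\|_{B_{6h}(y)}\leq2h^{d+1}\eta_y$. For small $h$ we may apply Lemma \ref{match} after rescaling $B_{2h}(y)$ to $B_1$. It provides at most $Q$ pairs of planes, one from $\sigma_y$ and one from $\sigma_z$, at rescaled distance $\lesssim\eta_y$. These pairs include all planes of $\sigma_y$ and $\sigma_z$ that meet $B_{2h}(y)$. Let $\Psi_y$ be the maximum of $\Psi(y,P)$ over the directions $P$ of the planes of $\sigma_y$ that meet $B_{2h}(y)$, and let $\Psi_y:=0$ if there are none.

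A pair contributes to $(V_z-V_y)(F_{y,z})$ only if one of its planes meets $B_h(y)$. In that case its plane from $\sigma_y$ meets $B_{2h}(y)$. For matrices within distance $O(h^\beta)$ of the direction of this plane, uniform continuity of $\Psi$ gives
$$
h|\nabla_xF_{y,z}|+|\nabla_PF_{y,z}|\lesssim h^{-1}(\Psi_y+o(1)).
$$
The rescaled form of \eqref{eq:radon} therefore yields
$$
|(V_z-V_y)(F_{y,z})|\lesssim h^{d-1}\eta_y\,(\Psi_y+o(1)).
$$
We sum this and use \eqref{eq:sums} and H\"older's inequality to get
\begin{equation}\label{eq:almost}
|V^h(P\nabla_x\phi)|\lesssim(W+o(1))\Big(\sum_{y\text{ regular}}h^d\,\Psi_y^{p'}\Big)^{1/p'}+o(1).
\end{equation}

To bound the last sum, let $y$ be regular with $\Psi_y>0$, and let $\Pi$ be a plane at which the maximum $\Psi_y$ is attained. For $z\sim y$ let $\Pi_z$ be the partner of $\Pi$ in $\sigma_z$. Put $\xi_y(x):=(3-|x-y|/h)_+$. Then $\sum_{z\sim y}\psi_z=1$ wherever $\xi_y>0$, and $\int_\Pi\xi_y\,d\Hd\gtrsim h^d$. Each $\Pi_z$ has rescaled distance $O(h^\beta)$ from $\Pi$, and therefore
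$$
V^h(\xi_y\Psi^{p'})\geq\sum_{z\sim y}R(\xi_y\psi_z\Psi^{p'})(\Pi_z)=\Psi_y^{p'}\int_\Pi\xi_y\,d\Hd+o(h^d).
$$
Points with $\Psi_y>0$ are heavy, so there are $O(h^{-d})$ of them. Since $\sum_y\xi_y\lesssim1$, the sum in \eqref{eq:almost} is $\lesssim V^h(\Psi^{p'})+o(1)$. Passing to the limit, we obtain \eqref{eq:dual}.

\medskip

\emph{Step 4.} By \eqref{eq:dual}, the Hahn--Banach theorem and the duality between $L^{p'}(V)$ and $L^p(V)$, there are $A_{ijk},H_i\in L^p(V)$ such that
\begin{equation}\label{eq:pre}
V\big(P_{ij}\,\partial_{x_j}\phi+A_{ijk}\,\partial_{P_{jk}}\phi+H_i\,\phi\big)=0
\end{equation}
for all $i$ and $\phi$. Taking $\phi$ independent of $P$ near $G$, we see that the varifold $V$ has locally bounded first variation. By Lemma \ref{thin} with $r\to0$, the lower $d$-density of $\mu$ is positive $\mu$-a.e. According to Allard's theorem \cite[5.5]{Al}, a varifold with these two properties is rectifiable. That is, $\mu=\theta\,\Hd|_E$ with $E$ countably $d$-rectifiable, and $V(\phi)=\int\phi(x,T_x)\,d\mu$. In particular, $A$ and $H$ are functions of $x$ and belong to $L^p(\mu)$.

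Next we show that $\theta$ is integer valued. For $\mu$-a.e.\ $a$, the blow-ups of $\mu$ at $a$ converge to $\theta(a)[T_a]$, and for every $\kappa>0$ the set $\{r:\alpha_\mu(a,r)>\kappa\}$ has finite measure with respect to $r^{-p-1}dr$. So $\alpha_\mu(a,r_n)\to0$ for some sequence $r_n\to0$. Consequently there are $\sigma_n\in\Pl$ with $\|\theta(a)[T_a]-\sigma_n\|_{B_1}\to0$. Boundedly many planes of $\sigma_n$ meet $B_{1/2}$, and along a subsequence these planes converge. Hence $\theta(a)[T_a]$ agrees in $B_{1/2}$ with an element of $\Pl$, and $\theta(a)$ is an integer.

By Brakke's theorem \cite[5.8]{Br}, the generalized mean curvature of an integral varifold with locally bounded first variation is normal almost everywhere. Thus $T_xH(x)=0$ for $\mu$-a.e.\ $x$. We apply the $l$-th identity in \eqref{eq:pre} to $P_{il}\,\varphi(x)$ and sum over $l$. Since $P^2=P$, this gives
$$
\int\big((T_x)_{ij}\,\partial_j\varphi+A_{lil}\,\varphi\big)\,d\mu=0 .
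$$
Comparison with \eqref{eq:pre} for $\phi=\varphi(x)$ shows that $H_i=A_{lil}$. So \eqref{eq:pre} is \eqref{eq:def}, and $\mu$ is a curvature varifold with $A\in L^p(\mu)$.

\medskip

\emph{Step 5.} Finally, we prove \eqref{eq:lim}. The substitution $r=\kappa s$ gives
$$
\kappa^p\,\nu_{\mu,p}(\{\alpha_\mu>\kappa\})=\int\!\!\int_0^\infty\mathbf 1\big(\alpha_\mu(a,\kappa s)>\kappa\big)\,\frac{ds}{s^{p+1}}\,d\mu(a).
$$
By Lemma \ref{pointwise}, the indicator converges to $\mathbf 1(s\Phi(a)>1)$ for a.e.\ $(a,s)$ as $\kappa\to0$. By \eqref{eq:max} it is bounded by $\mathbf 1(CsM(a)>1)$, which is integrable because $M\in L^p(\mu)$. Dominated convergence yields \eqref{eq:lim}. Since $\Phi\simeq|A|$, this also gives the inequality $\lesssim$ in \eqref{eq:main}.
\end{proof}

\end{document}
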